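\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A Proof of Erickson's Conjecture on Exactly Colored Complete Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erickson conjectured in 1994 that whenever $c>m\ge 3$, the edges of the countably infinite complete graph can be colored with exactly $c$ colors so that no infinite complete subgraph receives exactly $m$ colors. Stacey and Weidl proved this when $c$ is large in terms of $m$, and Ran\dj elovi\'c proved it for all sufficiently large $m$. We prove the conjecture for all $c>m\ge 3$.
\end{abstract}

\section{Introduction}

For integers $c\ge m\ge 1$, let $P(c,m)$ denote the following statement: whenever the edges of the complete graph on $\mathbb N$ are colored using exactly $c$ colors, some infinite complete subgraph uses exactly $m$ colors. The statement $P(c,c)$ is trivial, and $P(c,1)$ is Ramsey's theorem. Erickson \cite{E} proved $P(c,2)$, gave counterexamples for many other pairs, and conjectured that $P(c,m)$ is false whenever $c>m\ge3$. Stacey and Weidl \cite{SW} confirmed this for each $m\ge 3$ and all $c$ beyond a threshold depending on $m$. Ran\dj elovi\'c \cite{R} confirmed it for all $c>m$ once $m$ is large enough. This left finitely many pairs, but a very large number of them: one half of the argument in \cite{R} assumes $m>e^{10^{83}}$. For related work on which numbers of colors must occur, see Narayanan \cite{N} and Kittipassorn and Narayanan \cite{KN}.

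In this paper we prove the whole conjecture. As in \cite{SW,R}, we work with finite objects. A \emph{pattern} is a finite graph, with at most one loop at each vertex, whose edges and loops are colored. For a set $S$ of its vertices, let $f(S)$ be the number of colors on the edges and loops inside $S$. We call $(C,M)$ \emph{good} if some pattern has exactly $C$ colors and has $f(S)\ne M$ for every $S$. We will see that $P(C+1,M+1)$ is false whenever $(C,M)$ is good.

Write $T_j=\binom j2$. Every $M\ge 2$ is uniquely of the form $T_k+s$ with $k\ge2$ and $1\le s\le k$. We treat the two halves of this range of $s$ separately.

\begin{thm}\label{lower}
Let $M=T_k+s$ with $k\ge 2$ and $1\le s\le k/2$. Then $(C,M)$ is good for every $C>M$.
\end{thm}

\begin{thm}\label{upper}
Let $M=T_k+s$ with $k\ge2$ and $k/2<s\le k$, and suppose that $(t,s)$ is good for every $t>s$. Then $(C,M)$ is good for every $C>M$.
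\end{thm}

By induction, these give our main theorem.

\begin{thm}\label{main}
$P(c,m)$ is false for all integers $c>m\ge3$.
\end{thm}

Most of our patterns are cliques in which almost every edge has its own color. The main new idea is to repeat more colors than necessary and to make up the difference with a few colors on loops. The loops are placed so that any set which loses many colors through repetition gains many back. We also use a construction based on forests and a recursion, and no number theory is needed.

Two ingredients come from earlier work. The parity argument with four-cycles (Lemmas \ref{smallq} and \ref{parity}) is due to Stacey and Weidl \cite{SW} and is also used in \cite{R}. Repeating colors along consecutive quadruples is used in \cite{R} for the case $s=1$. Our random constructions are first moment arguments of the kind used for expanders since Pinsker \cite{P}. The numerical claims below are evaluations of explicit elementary expressions, and no computer search is involved.

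Section 2 contains the constructions common to both halves. We prove Theorem \ref{lower} in Section 3, Theorem \ref{upper} in Section 4, and Theorem \ref{main} in Section 5. All logarithms are natural.

\section{Basic Constructions}

Fix $C>M\ge2$. Throughout the paper we write
\[
M=T_k+s=T_K-q,\qquad C=T_n+t=T_N-p,
\]
where $1\le s\le k$, $1\le t\le n$, $K=k+1$ and $N=n+1$. Thus $q=k-s$ and $p=n-t$. We also put
\[
d=N-K,\qquad z=p-q,\qquad\text{so that}\qquad t-s=d-z.
\]
A clique is \emph{rainbow} if its edges have distinct colors. To \emph{fold} a four-cycle in a rainbow clique is to give each pair of opposite edges a common color. If some edge-disjoint four-cycles are folded, then $f(S)$ equals $T_{|S|}$ minus twice the number of folded cycles inside $S$.

\begin{lem}\label{smallq}
If $q\le1$ then $(C,M)$ is good.
\end{lem}

\begin{proof}
For $q=1$ we construct a pattern without loops. The case $q=0$ then follows by taking such a pattern for $(C-1,M-1)$ and adding loops of one new color at all vertices.

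If $p=0$, take a rainbow clique on $N$ vertices. If $(C,M)=(5,2)$, take a clique on four vertices in which only two disjoint edges share a color. Otherwise put $N'=N$ and $D=p$ if $p\ge2$, and put $N'=D=N+1\ge6$ if $p=1$. Then $C=T_{N'}-D$.

In a rainbow clique on $N'$ vertices choose disjoint pairs $P_1,\dots,P_{\lfloor N'/2\rfloor}$, indexed cyclically. Fold the four-cycle between $P_i$ and $P_{i+1}$ for $1\le i\le\lfloor D/2\rfloor$. If $D$ is odd, also give the edges $P_1$ and $P_2$ the same color. This pattern has $C$ colors.

The number $T_{|S|}-f(S)$ is never $1$, so $f(S)\ne M$ when $|S|\le K$. If $|S|>K$, then $T_{|S|}-f(S)\le|S|-1$ unless $p=1$ and $S$ contains all the pairs. So either $f(S)\ge T_{|S|-1}>M$, or $f(S)\in\{C,\,T_{N-1}-2\}$. Neither of the last two values is $M$.
\end{proof}

Now let $q\ge2$. If $p<q$, delete $p$ edges from a rainbow clique on $N$ vertices. If $t<s$, take a rainbow clique on $n$ vertices together with $t$ isolated edges of new colors. In both patterns, a set with at most $k$ vertices in the clique has fewer than $M$ colors, and any other set has more than $M$. Since $n=k$ would force $p<q$, we may assume from now on that
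\begin{equation}\label{standing}
q\ge2,\qquad d\ge1,\qquad 0\le z\le d.
\end{equation}

A \emph{link} is a pair of edges of the complete graph on $[N]$. A \emph{scheme} consists of $G$ links, whose $2G$ edges are all distinct, and a coloring of some of the vertices from a palette of $r$ colors. Not all of the palette need be used. Let $\delta(S)$ be the number of links with both edges inside $S$, and let $e(S)$ be the number of colors on the vertices of $S$. The scheme is \emph{$q_0$-sparse} if
\[
\delta(S)-e(S)<q_0\qquad\text{for every $K$-set }S.
\]

\begin{lem}\label{criterion}
If there is a $q_0$-sparse scheme with
\[
q_0\le q\le q_0+r\le\min\{k-1,\;G-z\},
\]
then $(C,M)$ is good.
\end{lem}

\begin{proof}
Erase $q-q_0$ colors of the palette. The scheme is now $q$-sparse and uses $r'\le q_0+r-q\le s-1$ colors. Keep exactly $p+r'$ links, which is possible because $p+r'\le z+q_0+r\le G$.

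In a rainbow clique on $[N]$, give the two edges of each link a common color. Turn the vertex colors into loop colors, distinct from all edge colors. Then $f(S)=T_{|S|}-\delta(S)+e(S)$, so there are $T_N-p=C$ colors in total. A set of at most $k$ vertices has at most $T_k+s-1<M$ colors. Every $K$-set, and hence every larger set, has more than $T_K-q=M$ colors.
\end{proof}

For $L\in\{1,2,3,4\}$, the \emph{$L$-chain} consists of the links
\[
\bigl\{\{Li+1,Li+4\},\{Li+2,Li+3\}\bigr\}\qquad(0\le i\le (N-4)/L).
\]
Their edges are distinct, and there are $\lfloor(N-4)/L\rfloor+1\ge(N-3)/L$ of them. A run of $g$ consecutive links covers an interval of $Lg+4-L$ vertices. By the \emph{intervals} of a set $S\subset[N]$ we mean its maximal subsets of consecutive integers. The \emph{periodic coloring} gives vertex $i$ the color $i\bmod r$; for $r=0$ no vertex is colored.

\begin{lem}\label{periodic}
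Let $L\le3$, and take the $L$-chain with the periodic coloring. Every $K$-set $S$ has $\delta(S)\le\lfloor(K-4+L)/L\rfloor$. Moreover, either $e(S)=r$ or
\[
\delta(S)-e(S)\le\max\Bigl\{-1,\ \frac KL-2\sqrt{\frac{(4-L)K}{L}}\Bigr\}.
\]
\end{lem}

\begin{proof}
An interval of length $v\ge4$ contains at most $(v-4+L)/L$ links, which gives the first claim. Let $\nu$ be the greatest length of an interval of $S$. If $e(S)<r$ then $e(S)\ge\nu$. If $\nu\le3$ then $\delta(S)=0$. Otherwise $\delta(S)\le\frac KL\bigl(1-\frac{4-L}{\nu}\bigr)$, and the second claim follows from the AM--GM inequality.
\end{proof}

We will use the estimates
\begin{equation}\label{binom}
\binom ai\le\frac{(ea/i)^i}{\sqrt{2\pi i}},\qquad
\binom{a+b}{a}\ge\frac{(a+b)^{a+b}}{a^ab^b}\sqrt{\frac{a+b}{8ab}}
\end{equation}
for positive integers $a,b,i$. The second is \cite[Chapter 10, Lemma 7]{MS}. We will also use
\begin{equation}\label{tangent}
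\varphi\le\varphi_0\,e^{\varphi/\varphi_0-1}\qquad(\varphi,\varphi_0>0).
\end{equation}

\section{Proof of Theorem \ref{lower}}

We look for a scheme with $N-2$ links and $q_0+r=k-1$. Since $z\le d$, such a scheme has $G-z\ge k-1$, as Lemma \ref{criterion} requires. When $K$ or $d$ is small, the $1$-chain will suffice. Otherwise we take the links from two random Hamilton cycles. Part (ii) of the next lemma is needed in Section 4.

\begin{lem}\label{cycles}
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $q_0=\lceil k/2\rceil$, $K\ge43$ and $d\ge6$;
\item[(ii)] $q_0=\lceil k/3\rceil$, $K\ge128$ and $d\ge3K/2$.
\end{enumerate}
Then there is a $q_0$-sparse scheme with $N-2$ links and $r=k-1-q_0$.
\end{lem}

\begin{proof}
First fix a vertex coloring. Choose independently and uniformly two cyclic permutations $\pi,\pi'$ of $[N]$ and an arbitrary permutation $\sigma$. For each $i\in[N]$, pair the edge $\{i,\pi i\}$ with the edge $\{\sigma i,\pi'\sigma i\}$.

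The two Hamilton cycles have $2N/(N-1)$ common edges on average. By Markov's inequality, with probability greater than $0.3$ they have at most two. In that case deleting two of the pairs leaves $N-2$ links with distinct edges.

Let $S$ be a $K$-set and put $u=K-q_0-e(S)=r+2-e(S)$. If $S$ violates sparsity, then there is a set $I\subset S$ of size $K-u$ such that $\pi I$, $\sigma I$ and $\pi'\sigma I$ all lie in $S$. For fixed $I$,
\[
\mathbb P(\sigma I\subset S)=\prod_{i=0}^{K-u-1}\frac{K-i}{N-i}=\binom{d+u}{u}\Big/\binom NK .
\]
This is also an upper bound for $\mathbb P(\pi I\subset S)$. Indeed, reveal $\pi$ on $I$ one vertex at a time. The only additional restriction at each step is that we may not return to the start of the current path, and that vertex lies in $S$. So the factors become $(K-1-i)/(N-1-i)$. The same applies to $\pi'$ on $\sigma I$. It is therefore enough to find a vertex coloring for which
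\[
F:=\binom NK^{-3}\sum_{|S|=K}\binom Ku\binom{d+u}{u}^3<0.3 .
\]
For any $\alpha,\beta>0$, the binomial theorem gives
\begin{equation}\label{gf}
\binom Ku\binom{d+u}u^3\le(1+\alpha)^K(1+\beta)^{3d}W^u,\qquad\text{where } W=\frac{(1+\beta)^3}{\alpha\beta^3}.
\end{equation}
Note that in (i) we have $K/2-2\le r\le(K-3)/2$.

\medskip\noindent\emph{Case 1: (i) holds and $d\le K/3$.}
Give each color to two vertices. A set missing exactly $i$ colors has $u=i+2$. The number of such sets is at most
\[
\binom ri\binom{N-2i}{d-2i}\le\binom Nd\frac{(K/2)^i}{i!}\cdot\frac{d!}{(d-2i)!\,K^{2i}}.
\]
We have $\binom Ku\le K^u/u!$ and $\binom{d+u}u\le(3/2)^d3^u$, and also
\[
\frac{d!}{(d-2i)!\,i!\,(i+2)!}=\frac{\binom d{2i}\binom{2i}i}{(i+1)(i+2)}\le\frac{4^{i+1}}{(d+1)(d+2)}\binom{d+2}{2i+2}.
\]
Hence
\[
F\le\frac{54K^2(27/8)^d}{(d+1)(d+2)\binom Nd^2}\sum_{i\ge0}\binom{d+2}{2i+2}54^{i+1}
\le\frac{2100\,K^2\,(28.2)^d}{(d+1)(d+2)\binom{K+d}{d}^2}.
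\]
Here we bounded the sum by $\frac12\bigl((\sqrt{54}+1)^{d+2}+(\sqrt{54}-1)^{d+2}\bigr)$ and used $d\ge6$.

The last expression decreases with $K$. At $K=43$ it is log-convex in $d$, and it is less than $0.18$ at $d=6$ and less than $0.06$ at $d=14$. This deals with $d\le14$. For $d\ge15$ we may take $K=3d$, and then (\ref{binom}) bounds it by $113400\,d\,(0.314)^d<0.05$.

\medskip\noindent\emph{Case 2: (i) holds and $K/3\le d\le K$.}
Give each of $r'=\min\{r,\lfloor N/3\rfloor\}$ colors to three vertices. If $S$ misses $i(S)$ of these colors, then $u=r+2-r'+i(S)$. Take $\alpha=1/5$ and $\beta=2/5$ in (\ref{gf}), so that $W=214.375$.

Passing to complements, $\sum_SW^{i(S)}$ is the coefficient of $y^d$ in
\[
(1+y)^{N-3r'}\bigl((1+y)^3+(W-1)y^3\bigr)^{r'}.
\]
Evaluating at $y=1/6$ shows that this coefficient is at most $6^d(7/6)^N\theta^{r'}$, where $\theta=1+W/343=1.625$. Write $x=d/K$. By (\ref{binom}),
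\[
F\le(4K)^{3/2}e^{KE(x)}\max\bigl\{W^2\theta^{(K-3)/2},\ W^{(K+1)/2}(\theta/W)^{(N-2)/3}\bigr\},
\]
where
\[
E(x)=(1+3x)\log\tfrac75+x\log7-3(1+x)\log(1+x)+3x\log x.
\]
The function $E$ is convex, with $E(1/3)<-0.927$ and $E(1)<-0.867$. The logarithm of each term in the maximum is linear in $x$, so it suffices to evaluate at $x=1/3$ and $x=1$. This gives
\[
F\le(4K)^{3/2}\max\bigl\{e^{10.1-0.62K},\,e^{6-0.41K}\bigr\},
\]
which is less than $0.3$ for $K\ge43$.

\medskip\noindent\emph{Case 3: (i) holds and $d\ge K$, or (ii) holds.}
Color all vertices independently and uniformly at random. With $u=r+2-h$,
\[
\mathbb EF\le\sum_{h=1}^r\binom rh\Bigl(\frac hr\Bigr)^K\binom KuR_u(d),\qquad
R_u(d)=\binom{d+u}u^3\Big/\binom{d+K}K^2 .
\]
Put $d_0=K$ and $\varphi_0=0.45$ in (i), and put $d_0=\lceil3K/2\rceil$ and $\varphi_0=0.36$ in (ii). We claim that
\begin{equation}\label{reduce}
(h/r)^KR_u(d)\le\bigl(\varphi_0e^{h/(r\varphi_0)-1}\bigr)^KR_u(d_0).
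\end{equation}
With $y=K/(d+1)$ we have $R_u(d+1)/R_u(d)=(1+yu/K)^3/(1+y)^2$. For $d\ge d_0$ this ratio is at most $1$ in (i), where $u\le K/2$ and $y\le1$. It is also at most $1$ in (ii) if $u\le3K/5$, since then $y\le2/3$. In these cases (\ref{reduce}) follows from (\ref{tangent}).

For the remaining terms in (ii) we have $3K/5<u\le2K/3$. The ratio is then at most $1+y^2/3$, so $R_u(d)\le e^{2K/9}R_u(d_0)$. On the other hand $h<K/15+1/3$ and $r\ge(2K-7)/3$, so $h/r<0.107$. For $\varphi=h/r$, the left side of (\ref{tangent}) is therefore less than $0.61<e^{-2/9}$ times the right side. This proves (\ref{reduce}).

Combining (\ref{gf}) and (\ref{reduce}) and summing over $h$, we obtain
\[
\mathbb EF\le\binom{K+d_0}K^{-2}(1+\alpha)^K(1+\beta)^{3d_0}(\varphi_0/e)^K\,W^2\bigl(W+e^{K/(r\varphi_0)}\bigr)^r .
\]
In (i), take $\alpha=0.4$ and $\beta=0.3$. Using $K/2.21\le r\le(K-3)/2$ and (\ref{binom}), we get $\mathbb EF\le4Ke^{2-0.53K}$. In (ii), take $\alpha=3/4$ and $\beta=2/7$. Using $K/1.543\le r\le(2K-5)/3$, we get $\mathbb EF\le8Ke^{1.3-0.18K}$. Both bounds are less than $0.3$ in the stated ranges, so a suitable coloring exists.
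\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume (\ref{standing}), so $K\ge4$ and $N\ge5$. We have $q\ge\lceil k/2\rceil$. If $K\ge43$ and $d\ge6$, the result follows from Lemmas \ref{cycles} and \ref{criterion}.

Otherwise take the $1$-chain, add the link $\{\{1,N\},\{2,4\}\}$, and use the periodic coloring with $r=s-1$. There are $N-2$ links, so by Lemma \ref{criterion} it suffices to show that this scheme is $q$-sparse.

A $K$-set containing the added link has at least two intervals, so it contains at most $K-4$ links of the chain. Hence $\delta(S)\le K-3$ for every $K$-set $S$. If $e(S)=r$, this gives $\delta(S)-e(S)\le q-1$. So suppose that $e(S)<r$.

If $K\le42$, then $s+2\le\lfloor(K+3)/2\rfloor<2\sqrt{3K}$. By Lemma \ref{periodic},
\[
\delta(S)-e(S)\le\max\{0,\,K+1-2\sqrt{3K}\}<K-1-s=q.
\]
If $K\ge43$ and $d\le5$, then $e(S)\ge r-2$, because every color is used at least twice. The set $S$ has at most six intervals, each shorter than $r<K/2$, so at least two of them have length at least $3$. Thus $\delta(S)\le K-6+1$, and again $\delta(S)-e(S)\le K-3-r=q-1$.
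\end{proof}

\section{Proof of Theorem \ref{upper}}

In this section we assume (\ref{standing}) and the hypotheses of Theorem \ref{upper}. Define the integer $\ell$ by
\[
\ell q<k\le(\ell+1)q .
\]
Since $s>k/2$, we have $\ell\ge2$. We first give two direct constructions, which show that $z$ may be assumed small compared with $d$. Few links are then needed, so we can use a chain with $L\ge2$ in most cases. When $N$ is much larger than $K$, we use parity instead.

\begin{lem}\label{forest}
If $d<\ell z$ then $(C,M)$ is good.
\end{lem}

\begin{proof}
Choose a forest on $[n]$ with $p$ components, and hence $t$ edges, as follows. If $n\le\ell p$, let every component have at most $\ell$ vertices. Otherwise let all but one of the components have exactly $\ell$ vertices. Any $q$ components then cover at most $\max\{\ell q,\,\ell q+n-\ell p\}<k$ vertices, since $\ell q+n-\ell p=k+d-\ell z$. So any $k$ vertices span at most $k-q-1=s-1$ edges of the forest.

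Our pattern has vertex set $[n]\times\{0,1\}$, and $(i,a)$ is joined to $(j,b)$ whenever $i\ne j$. This edge gets the color $(\{i,j\},1)$ if $ij$ is in the forest and $a=b=1$. Otherwise it gets the color $(\{i,j\},0)$. There are $T_n+t=C$ colors.

If $S$ projects onto $J\subset[n]$, then $f(S)$ is at least $T_{|J|}$, and exceeds it by at most the number of forest edges inside $J$. Hence $f(S)\le T_k+s-1<M$ if $|J|\le k$, and $f(S)\ge T_K>M$ otherwise.
\end{proof}

\begin{lem}\label{recursion}
If $0<d-z<k-1$ then $(C,M)$ is good.
\end{lem}

\begin{proof}
Here $s<t<s+k-1$. Take a pattern showing that $(t,s)$ is good, and add a disjoint rainbow clique on $n$ vertices with new colors. Suppose that $S$ has $j$ vertices in the clique. If $j>k$ then $f(S)\ge T_K>M$. If $j=k$ then $f(S)\ne T_k+s$. If $j<k$ then $f(S)\le T_{k-1}+t<M$.
\end{proof}

If $d\ge\ell z$ then $d>z$. So by these two lemmas we may assume for the rest of the section that
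\begin{equation}\label{room}
d\ge\ell z\qquad\text{and}\qquad d-z\ge k-1 .
\end{equation}
Since $(\ell-1)(d-Lz)=(L-1)(d-\ell z)+(\ell-L)(d-z)$, it follows that for $2\le L\le\ell$
\begin{equation}\label{roomL}
d-Lz\ge\max\Bigl\{\frac{(\ell-L)d}{\ell},\ \frac{(\ell-L)(k-1)}{\ell-1}\Bigr\}.
\end{equation}

\begin{lem}\label{smallK}
The pair $(C,M)$ is good in each of the following cases: $K\le19$; $\ell=2$ and $K\le127$; $\ell=3$ and $K\le53$; $\ell=4$ and $K\le71$.
\end{lem}

\begin{proof}
In the first three cases $K/2+1-2\sqrt K<q$, because $q\ge2$, $q\ge k/3$ and $q\ge k/4$ respectively. Put $G=\lfloor N/2\rfloor$. Take the $2$-chain, add the link $\{\{1,2G\},\{2,2G-1\}\}$, and use the periodic coloring with $r=\lfloor K/2\rfloor-q$.

The $G$ links join the pairs $\{2i-1,2i\}$ in a cycle, and no $K$-set contains all these pairs. So $\delta(S)\le\lfloor K/2\rfloor-1$. Together with Lemma \ref{periodic}, this shows that the scheme is $q$-sparse. As $z\le d/2$, we have $q+r\le G-z$, and Lemma \ref{criterion} applies.

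Now let $\ell=4$ and $20\le K\le71$. Then $K/3-2\sqrt{K/3}<k/5\le q$. By Lemma \ref{periodic}, the $3$-chain with the periodic coloring and $r=\lfloor k/3\rfloor+1-q$ is $q$-sparse. Since $d\ge\max\{4z,18\}$, we have $\lfloor d/3\rfloor\ge z+1$. Hence the chain has $\lfloor(k+d)/3\rfloor\ge q+r+z$ links, and Lemma \ref{criterion} applies again.
\end{proof}

\begin{lem}\label{parity}
If $\ell\ge3$, $K\ge20$ and $d\ge40K$, then $(C,M)$ is good.
\end{lem}

\begin{proof}
Choose $\varepsilon\in\{0,1\}$ so that $q'=q+\varepsilon$ is odd. Then $3\le q'<k$. We construct a pattern without loops for $(C-\varepsilon,M-\varepsilon)$. If $\varepsilon=1$, we then add loops of one new color at all vertices.

Since $T_{N+2}-T_N$ is odd, there is $N'\in\{N,N+2\}$ for which $T_{N'}-C+\varepsilon$ is even. Call this number $2G$. By (\ref{room}) we have $p\le q+d/\ell<N/\ell$, so
\[
G\le N'+p/2\le\bigl(1+\tfrac1{2\ell}\bigr)N'.
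\]
Put $j=K+1$ and $g=\lceil(K+q')/2\rceil$. It suffices to find $G$ edge-disjoint four-cycles on $[N']$ such that every $j$-set contains fewer than $g$ of them. Indeed, fold these cycles in a rainbow clique. Sets of at most $k$ vertices have fewer than $T_K-q'$ colors. A $K$-set has $T_K$ minus an even number of colors. Larger sets have more than $T_{K+1}-(K+q')=T_K-q'$ colors.

Choose $U=\lfloor(1+\frac1{2\ell})N'\rfloor+50$ four-cycles independently and uniformly at random. Put $\gamma=U/N'\le1.23$ and $x=j/N'\le1/39$. The expected number of pairs of cycles sharing an edge is at most $16\binom U2/\binom{N'}2<25$. So with probability greater than $1/2$, deleting at most $50$ cycles makes the rest edge-disjoint.

Since $g\ge(j+q'-1)/2$, the probability that some $j$-set contains $g$ of the cycles is at most
\[
\binom{N'}j\binom Ug x^{4g}\le(e/x)^j(2e\gamma x^3)^g\le(2e^3x)^{j/2}\,\gamma^{j/2}\,(2e\gamma x^3)^{(q'-1)/2}.
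\]
As $2e^3<41$ and $N'\ge41K$, the first factor is at most $(1+1/K)^{j/2}<e^{0.53}$. The second is at most $\exp(j/(4\ell)+25x)\le e^{q/3+0.81}$. The third is at most $e^{-4.5(q'-1)}\le e^{-3q}$. The product is less than $1/2$, so the required cycles exist.
\end{proof}

In the next two lemmas the links are fixed and, except in one case, the vertex colors are random.

\begin{lem}\label{chains}
The pair $(C,M)$ is good if $\ell=2$, $K\ge128$ and $d<3K/2$. It is also good if $d<40K$ and one of the following holds: $\ell=3$ and $K\ge54$; $\ell=4$ and $K\ge72$; $\ell=5$ and $K\ge80$.
\end{lem}

\begin{proof}
Choose parameters from the following table. The last column is defined in (\ref{V}).
\[
\begin{array}{c|c|ccccccc|c}
\ell& d& L&\kappa&\tau&\beta&\lambda&\xi&\varphi_0&V<\\ \hline
2,3&\le3K&2&1/4&0.45&2&200&0.067&0.45&-0.10\\
3&>3K&2&1/4&0.65&20.5&600&0.037&0.28&-0.22\\
4&\le3K&3&1/5&0.215&4/3&20000&0.033&0.47&-0.06\\
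4&>3K&3&1/5&0.35&14&500000&0.01&0.25&-0.20\\
5&\le3K&3&1/6&0.305&4/3&3400&0.056&0.42&-0.06\\
5&>3K&3&1/6&0.5&14&40000&0.02&0.22&-0.13
\end{array}
\]
Take the $L$-chain, which has $G\le\beta K$ links. Put $q_0=\lceil\kappa k\rceil$ and $r=\lceil\tau K\rceil$. Then
\[
q_0\le q\le q_0+r<(\kappa+\tau)K+2-2\kappa .
\]
We have $G-z\ge(K-3+d-Lz)/L$. For $\ell\ge3$, (\ref{roomL}) therefore gives the following lower bounds for $G-z$ in the six rows:
\[
\frac{3K}4-2,\quad K-\frac32,\quad\frac{4K-11}9,\quad\frac{7K}{12}-1,\quad\frac K2-\frac43,\quad\frac{11K}{15}-1 .
\]
For $\ell=2$ and $d<3K/2$, (\ref{room}) gives $d-2z\ge2k-2-d$, and so $G-z\ge3K/4-7/2$. In every case both $G-z$ and $k-1$ are at least $(\kappa+\tau)K+1-2\kappa$. Hence $q_0+r\le\min\{k-1,G-z\}$, and it remains to find a $q_0$-sparse coloring.

Color the vertices independently and uniformly with $r$ colors. Suppose that $S$ violates sparsity, and let $X$ be the set of links inside $S$. Say that $X$ has $g$ links covering $v\le K$ vertices, and that these vertices carry $h$ colors. Then $g\ge q_0+h$.

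The set $X$ is a union of vertex-disjoint runs, each determined by its first link and its length. Summing over all such unions gives
\[
\sum_X\lambda^g\xi^v\le\Bigl(1+\sum_{i\ge1}\lambda^i\xi^{Li+4-L}\Bigr)^G\le\exp\Bigl(\frac{\beta K\lambda\xi^4}{1-\lambda\xi^L}\Bigr).
\]
In each row $\varphi_0\ge e\xi$. So by (\ref{tangent}), the probability that $v$ given vertices receive colors from a given set of $h$ colors is
\[
(h/r)^v\le\xi^v\max\{1,\,h/(r\xi)\}^K\le\xi^v\Bigl(\frac{\varphi_0}{e\xi}\Bigr)^Ke^{h/(\tau\varphi_0)}.
\]
Multiply this by $\lambda^{g-q_0-h}\ge1$, and sum over $X$ and over all sets of colors. With $\mu=e^{1/(\tau\varphi_0)}/\lambda$, we find that the probability of failure is at most $\lambda^\kappa(1+\mu)e^{VK}$, where
\begin{equation}\label{V}
V=\frac{\beta\lambda\xi^4}{1-\lambda\xi^L}-\kappa\log\lambda+\log\frac{\varphi_0}{\xi}-1+\tau\log(1+\mu).
\end{equation}
In every row $\lambda^\kappa(1+\mu)<e^3$ and $V<-0.06$. Since $K\ge54$, the probability of failure is less than $1$.
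\end{proof}

\begin{lem}\label{blocks}
Let $K\ge20$ and $d<40K$. If $\ell\ge6$, or if $\ell=5$ and $K\le79$, then $(C,M)$ is good.
\end{lem}

\begin{proof}
Put $r=\min\{s-1,\lfloor N/4\rfloor-p\}$, and take $G=p+r$ links of the $4$-chain. These links are vertex-disjoint. Since $d\ge\max\{5z,18\}$, we have $\lfloor d/4\rfloor>z$, and so $r>\lfloor K/4\rfloor-q$.

By Lemma \ref{criterion}, it suffices to color the vertices with $r$ colors so that, for $q<g\le K/4$, any $g$ links carry more than $g-q$ colors. A uniformly random coloring fails with probability at most
\begin{equation}\label{blocksum}
\sum_{q<g\le K/4}\binom Gg\binom rh\varphi^{4g},\qquad\text{where } h=g-q\text{ and }\varphi=h/r .
\end{equation}

\noindent\emph{Case 1: $r=s-1$.}
We have $p\le q+40K/\ell\le53q$ and $r=K-q-2\ge4g-2q$. With $y=q/g$, it follows that
\[
\frac Gg\le\frac{1-y}\varphi+53y\qquad\text{and}\qquad\varphi\le\frac{1-y}{4-2y}\le\frac{e^{-y/2}}4 .
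\]
By (\ref{binom}), the term of (\ref{blocksum}) indexed by $g$ is at most $Q^g/(2\pi)$, where
\[
Q=e^{2-y}\bigl((1-y)\varphi^{2+y}+53y\varphi^{3+y}\bigr)\le\frac{e^2}{64}(4+51y)\,e^{-(5/2+\log4)y}<0.76 .
\]
So (\ref{blocksum}) is at most $\sum_{g\ge3}(0.76)^g/(2\pi)<1$.

\medskip\noindent\emph{Case 2: $G=\lfloor N/4\rfloor$ and $K-4\le\ell(q+2)$.}
Here we color explicitly. For $0\le i<G$, give the vertices of the $i$th link the colors $a_i$, $a_i+1$, $a_i+2$, $a_i+3$ modulo $r$, where $a_i=\lfloor ir/G\rfloor$.

Suppose that $g\le K/4$ links carry exactly $h'$ colors. If $h'=r$ then $g-h'<q$. Otherwise these colors form one or more maximal arcs of $\mathbb Z_r$. An arc of length $\nu$ contains the colors of fewer than $(\nu-3)G/r+1$ links. As $G\ge r$, summing over the arcs gives $g<(h'-3)G/r+1$. Using $p\le q+d/\ell$, we conclude that
\[
g-h'<\frac{(g-1)p}G-2\le\frac{(K-4)(q+d/\ell)}{K-3+d}-2\le\max\Bigl\{q,\frac{K-4}\ell\Bigr\}-2\le q .
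\]

\noindent\emph{Case 3: $G=\lfloor N/4\rfloor$ and $K-4>\ell(q+2)$.}
This cannot happen when $\ell=5$ and $K\le79$, because then $q\ge k/6$. So $\ell\ge6$. Since $K\le(\ell+1)q+1$, we also have $q>2\ell+3\ge15$. Put $H=K/4-q$ and $Y=r-H$. Then
\[
\frac q2+4\le H\le\frac{(\ell-3)q+1}4\qquad\text{and}\qquad 4Y+3\ge d-4z .
\]
By (\ref{roomL}), $d-4z\ge k-1-4.2q$, so $H-Y\le0.05q+1.25\le0.13q$. It follows that $\rho:=H/Y\le1.21$ and $Y\ge9.9$. Also $d-4z\ge(\ell-4)z$, so
\[
z\rho\le\frac{(4+3/Y)H}{\ell-4}\le1.65q .
\]

In (\ref{blocksum}) we have $h\le H$, and hence $\varphi\le\rho/(1+\rho)<0.55$. Apply $\binom ai\le\varphi^{-i}(1-\varphi)^{-(a-i)}$ to both binomial coefficients. Each term is then at most
\[
\psi(\varphi)^{2h}\,\varphi^{3q}(1-\varphi)^{-z},\qquad\text{where }\psi(\varphi)=\varphi(1-\varphi)^{-(1-\varphi)/\varphi}.
\]
On $(0,0.55]$ the function $\psi$ is increasing, with $\psi(1/2)=1$ and $(\log\psi)'\le1/\varphi$. So $\psi(\varphi)^{2h}\le1$ if $\varphi\le1/2$, and otherwise
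\[
\psi(\varphi)^{2h}\le e^{2\varphi(2h-r)}\le e^{1.1(H-Y)}\le e^{0.15q}.
\]
Next,
\[
\frac1q\log\bigl(\varphi^{3q}(1-\varphi)^{-z}\bigr)\le3\log\frac\rho{1+\rho}+1.65\,\frac{\log(1+\rho)}\rho<-0.7,
\]
because the middle expression is increasing for $0<\rho\le1.21$. There are at most $H\le q^2/8$ terms, so (\ref{blocksum}) is at most $q^2e^{-0.55q}/8<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We may assume (\ref{standing}) and (\ref{room}). By Lemma \ref{smallK} we may also assume that $K\ge20$, and that $K$ is at least $128$, $54$ or $72$ when $\ell$ is $2$, $3$ or $4$ respectively.

Suppose that $\ell=2$. If $d<3K/2$, apply Lemma \ref{chains}. Otherwise apply Lemma \ref{cycles}(ii) and Lemma \ref{criterion}, noting that $q\ge\lceil k/3\rceil$.

Suppose that $\ell\ge3$. If $d\ge40K$, apply Lemma \ref{parity}. Otherwise Lemma \ref{chains} covers $\ell=3$, $\ell=4$, and $\ell=5$ with $K\ge80$. Lemma \ref{blocks} covers all remaining cases.
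\end{proof}

\section{Proof of Theorem \ref{main} and Conclusion}

We first show, by induction on $M$, that $(C,M)$ is good whenever $C>M\ge2$. Write $M=T_k+s$ as before. If $s\le k/2$, this is Theorem \ref{lower}. If $s>k/2$, then $2\le s<M$, so the hypothesis of Theorem \ref{upper} holds by induction.

Now let $c>m\ge3$. Take a pattern showing that $(c-1,m-1)$ is good, and regard its vertex set $A$ as a subset of $\mathbb N$. Color the pairs of $\mathbb N$ as follows. The edges of the pattern keep their colors. If $v\in A$ has a loop, then every edge from $v$ to $\mathbb N\setminus A$ gets the color of that loop. All remaining pairs get one new color.

This coloring uses exactly $c$ colors. An infinite set $X\subset\mathbb N$ has infinitely many vertices outside $A$, so it spans exactly $f(X\cap A)+1$ colors. This number is never $m$. Hence $P(c,m)$ is false, which proves Theorem \ref{main}. \hfill$\square$

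\medskip
Together with Ramsey's theorem and Erickson's result for $m=2$, this shows that $P(c,m)$ holds exactly when $m\in\{1,2,c\}$, as Erickson conjectured. It would be interesting to have a proof that avoids the division into cases.

\end{document}
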